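\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\PR}{\mathsf{PR}}
\newcommand{\SPR}{\mathsf{SPR}}
\newcommand{\NSym}{\mathsf{NSym}}
\newcommand{\QSym}{\mathsf{QSym}}
\newcommand{\Pk}{\mathsf{Peak}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\rD}{\overline{\Delta}}
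\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Peak}{Peak}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A Hopf structure on the shifted Poirier-Reutenauer algebra]{A Hopf algebra structure on the shifted Poirier-Reutenauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shifted Poirier-Reutenauer algebra is given a coproduct over the integers for which the descent-to-peak transform extends to a Hopf algebra homomorphism on the Poirier-Reutenauer algebra, lifting the map from symmetric functions to Schur's Q-functions. This homomorphism is onto once $2$ is inverted, which answers a question of Jing and Li in a stronger form. The largest possible image of a multiplicative lift is determined, and it is shown that no multiplicative lift is nonnegative in the tableau bases.
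\end{abstract}

\maketitle

\section{Introduction}

Schur's Q-functions span the image of the endomorphism $\theta:h_n\mapsto q_n$ of the ring $\Lambda$ of symmetric functions. Stembridge \cite{Ste} extended $\theta$ to quasisymmetric functions by passing from descents to peaks. The dual of his map is the descent-to-peak transform $\Theta$ of Krob, Leclerc and Thibon \cite{KLT}, which sends the algebra $\NSym$ of noncommutative symmetric functions \cite{GKL} to the peak algebra $\Pk$; see also \cite{Sch}. All of these maps are Hopf algebra homomorphisms.

The projection $\NSym\to\Lambda$ factors through the Hopf algebra $\PR'$ of standard Young tableaux of Poirier and Reutenauer \cite{PR}. Using Sagan's shifted Knuth classes \cite{Sag}, Jing and Li \cite{JL} found a subalgebra $\SPR'\subset\PR'$ with a basis indexed by standard shifted tableaux. Their main theorem states that the projection of $\Pk$ to the span $\Omega_P$ of Schur's P-functions factors through $\SPR'$. So one has the solid arrows of the diagram
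\begin{equation}\label{dia}
\vcenter{\xymatrix@C=3em{
\NSym\ar[r]\ar[d]^-{\Theta}&\PR'\ar[r]^-{\pi'}\ar@{.>}[d]^-{\Xi}&\Lambda\ar[d]^-{\theta}\\
\Pk\ar[r]&\SPR'\ar[r]^-{\pi'}&\Omega_P.}}
\end{equation}
The picture is incomplete in two respects. First, $\SPR'$ is only a right coideal subalgebra of $\PR'$, and it is the one object in \eqref{dia} without a Hopf structure. Secondly, the middle arrow is missing. Jing and Li asked whether there is an algebra epimorphism $\Xi$ making \eqref{dia} commute \cite[\S 4.3, Question (i)]{JL}. They constructed a linear map with nonnegative coefficients for which both squares commute, and observed that it is not multiplicative.

In this paper we fill both gaps. We prove that the ring $\SPR'$ has a coproduct, and that there is a map $\Xi$, such that \eqref{dia} is a commutative diagram of Hopf algebras over $\bZ$ (Theorem \ref{main}). The map $\Xi$ is onto over any commutative ring in which $2$ is invertible. This restriction is unavoidable, since $\Theta$ is multiplication by $2$ in degree one. If $\Xi$ is only required to be multiplicative, we find its largest possible image over $\bZ$ (Theorem \ref{image}). Finally, every multiplicative lift of $\theta$ has a negative coefficient in degree at most six (Theorem \ref{neg}). Hence the map of Jing and Li cannot be repaired by any rule that counts tableaux or permutations. Our coproduct is built by induction on the degree and depends on choices. It agrees with the coproduct of $\PR'$ on $\Pk$, but necessarily not on all of $\SPR'$.

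The construction starts from free generators. The freeness of $\PR'$ and the use of concatenation of tableaux come from \cite{PR}; see also Taskin \cite{Ta} and Malvenuto and Reutenauer \cite{MR}. In characteristic zero, $\Pk$ is known to be free \cite{Sch}. Over a field, the freeness of $\SPR'$ is a case of the recent theorem of Yu and Zhou \cite{YZ} on coideal subalgebras. We need compatible generators over $\bZ$, and obtain them by adapting concatenation to shifted tableaux. Comparing free Hopf algebras by counting generators is an idea found in Foissy \cite{Fo}, for Hopf algebras that are also cofree, and in Andrews et al.\ \cite{AGG}, for cocommutative ones. Those results hold in characteristic zero, and $\PR'$ belongs to neither class. In our case there are cohomological obstructions in each degree, and the main point is that $\SPR'$ has enough generators to absorb them. We also note that Aliniaeifard and Li \cite{AL} have extended the descent-to-peak map to shuffle, tensor and symmetric algebras, and that a K-theoretic analog of $\SPR'$ appears in \cite{HKP}.

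The paper is arranged as follows. In $\S 2$ we fix notation and recall the algebras in \eqref{dia}. In $\S 3$ we construct free generators and prove the key estimate for their number. In $\S 4$ we bound the obstructions and prove the main theorem. We then discuss the image and the positivity of $\Xi$, and close with two questions.

\section{Background}

\subsection{Notation and definitions}
Algebras and tensor products are over $\bZ$ unless stated otherwise, and all homomorphisms preserve degree. For a connected graded bialgebra $H$, let $H_+$ be its part of positive degree, and put $\rD(f)=\Delta(f)-f\ot1-1\ot f$ for $f\in H_+$. Such a bialgebra is automatically a Hopf algebra. We put $\ep_n=1$ for odd $n$ and $\ep_n=0$ for even $n$.

Standard tableaux, ordinary or shifted, are written row by row from the top, as in $124/35/6$. The shape of $T$ is $\sh(T)$. The \textit{descent set} $\Des(T)$ consists of those $i$ for which $i+1$ lies in a lower row than $i$, and
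\[\Peak(T)=\{i\in\Des(T)\,:\,i\geq2,\ i-1\notin\Des(T)\}.\]
A \textit{peak set} in degree $n$ is a subset of $[2,n-1]$ with no two consecutive elements. For an interval $I$, let $T|_I$ be the skew tableau formed by the entries in $I$, renumbered from $1$. Its \textit{rectification} $\rect(T|_I)$ is the Schensted insertion tableau of its row reading word in the ordinary case, and the Sagan-Worley insertion tableau of that word in the shifted case \cite{Sag}. Rectification commutes with restriction to initial intervals.

For symmetric functions we follow \cite[Ch.~III, \S8]{Mac}. As $\la$ runs over strict partitions, put
\[\Omega_P=\bigoplus_\la\bZ P_\la,\qquad \Omega_Q=\bigoplus_\la\bZ Q_\la=\theta(\Lambda),\qquad Q_\la=2^{\ell(\la)}P_\la.\]
These two lattices are in duality by $[P_\la,Q_\mu]=\delta_{\la\mu}$. One has $[\theta(f),g]=\langle f,g\rangle$ for $f\in\Lambda$ and $g\in\Omega_P$, where $\langle\cdot,\cdot\rangle$ is the Hall pairing.

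\subsection{The Poirier-Reutenauer algebras}
The facts in this subsection are taken from \cite{PR} and \cite[\S4]{JL}. The Hopf algebra $\PR'$ has a basis $cl(U)$ indexed by standard Young tableaux, and its subring $\SPR'$ has a basis $scl(T)$ indexed by standard shifted tableaux. For $U,V$ of sizes $m,k$, one has
\begin{equation}\label{mul}
cl(U)\,cl(V)=\sum_{W|_{[1,m]}=U,\ \rect(W|_{[m+1,m+k]})=V}cl(W),
\end{equation}
and the same formula holds for $scl$ and shifted tableaux. There is a Hopf algebra homomorphism $\pi':\PR'\to\Lambda$ with
\[\pi'(cl(U))=s_{\sh(U)},\qquad \pi'(scl(T))=P_{\sh(T)}.\]

We regard $\Pk\subset\NSym$ as Hopf subalgebras of $\PR'$. Their bases in degree $n$ are, respectively,
\[\Pi_P=\sum_{\Peak(T)=P}scl(T),\qquad R_D=\sum_{\Des(U)=D}cl(U),\]
where $P$ is a peak set and $D\subseteq[n-1]$. The ring $\NSym$ is freely generated by the elements $H_n=R_\emptyset$, and also by the elements $E_n=R_{[n-1]}$. It is mapped onto $\Lambda$ by $\pi'$. The Hopf algebra homomorphism $\Theta:\NSym\to\Pk$ satisfies $\pi'\Theta=\theta\pi'$ and
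\begin{equation}\label{theta}
\Theta(R_D)=\sum_{P\subseteq D\triangle(D+1)}2^{|P|+1}\Pi_P,
\end{equation}
where $P$ runs over peak sets and $\triangle$ is the symmetric difference \cite[Prop.~5.5]{Sch}.

The graded duals of $\PR'$ and $\SPR'$ are denoted by $\PR$ and $\SPR$. The dual $\Pk^*$ is identified through $\Theta^*$ with the span in $\QSym$ of the peak functions $K_P$. Here $K_P=\sum2^{\ell(\alpha)}M_\alpha$, summed over the compositions $\alpha$ whose descent set $D$ satisfies $P\subseteq D\cup(D+1)$. By \cite{Ste},
\begin{equation}\label{QK}
Q_\mu=\sum_{\sh(T)=\mu}K_{\Peak(T)}.
\end{equation}

\section{Free generators and their number}

\subsection{Row words}
The \textit{row word} of a standard tableau is the word whose $i$th letter is the index of the row containing $i$. This identifies standard Young tableaux with the words all of whose prefixes have a partition as content. It identifies standard shifted tableaux with the words all of whose prefixes have a strict partition as content. In this subsection we write $cl(u)$, $scl(u)$ and $\sh(u)$ for a row word $u$.

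Each of the two sets of words is closed under concatenation and under taking prefixes, so each is a free monoid. Indeed, if a word has two factorizations into indecomposable elements, then one last factor is a suffix of the other. The remaining prefix lies in the monoid, and so must be empty.

We order words of the same length lexicographically. A homogeneous element is said to have \textit{leading word} $u$ if it is the basis element indexed by $u$ plus a combination of basis elements indexed by larger words.

\begin{lem}\label{lead}
The products $cl(u)\,cl(v)$ and $scl(u)\,scl(v)$ have leading word $uv$.
\end{lem}
\begin{proof}
We treat the shifted case; for the other, replace $P_\la$ by $s_\la$. Let $u$ have length $m$. The entries greater than $m$ in the tableau $uv$ form a skew tableau with the same reading word as the tableau $v$. So $uv$ occurs in the product, with coefficient $1$, by \eqref{mul}.

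Let $w\neq uv$ be another term. It begins with $u$, and first differs from $uv$ in some position $m+k$. Let $w'$ and $v'$ be the prefixes of $w$ and $v$ of lengths $m+k$ and $k$. Then $w'$ occurs in $scl(u)\,scl(v')$, so the monomial $x^{\sh(w')}$ occurs in $P_{\sh(u)}P_{\sh(v')}$. The lexicographically largest exponent in this product is $\sh(u)+\sh(v')=\sh(uv')$. Since $w'$ and $uv'$ differ only in their last letters, the last letter of $w'$ is the larger one.
\end{proof}

For $k\geq0$, let $z_k=\Pi_{\{2,4,\dots,2k\}}$, taken in degree $2k+1$.

\begin{prop}\label{free}
\textup{(1)} The ring $\Pk$ is freely generated by the $z_k$. Moreover $\pi'(\Pk)=\Omega_P$, and $\Omega_P$ is the polynomial ring over $\bZ$ on the $\pi'(z_k)$.

\textup{(2)} There are graded sets $X=\bigcup_nX_n\subset\PR'$ and $Y=\bigcup_nY_n\subset\SPR'$, both contained in $\ker\pi'$, such that $\{E_n\}\cup X$ freely generates $\PR'$ and $\{z_k\}\cup Y$ freely generates $\SPR'$.
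\end{prop}
\begin{proof}
By Lemma \ref{lead}, leading words multiply by concatenation. So if we choose, for each indecomposable word $u$, an element with leading word $u$, then the monomials in these elements are unitriangular with respect to the tableau basis. Hence the chosen elements are free generators.

(1) For a peak set $P$ in degree $n$, let $u_P$ be the word of length $n$ with the letter $2$ in the positions $P+1$ and the letter $1$ elsewhere. It is a shifted tableau with peak set $P$. Any other tableau with peak set $P$ has a letter $\geq2$ in each position of $P+1$. Thus $\Pi_P$ has leading word $u_P$. In particular, $z_k$ has leading word $1(12)^k$, which is indecomposable. The words $u_P$ are exactly the products of the words $1(12)^k$, so the monomials in the $z_k$ form a basis of $\Pk$.

Let $\la$ be a strict partition of length $\ell$, and let $P=\{\la_1,\la_1+\la_2,\dots,\la_1+\dots+\la_{\ell-1}\}$. The shifted tableau of shape $\la$ filled row by row has peak set $P$, and $x^\la$ has coefficient $2^\ell$ in $K_P$. Now $x^\la$ has coefficient $2^\ell$ in $Q_\la$, and it occurs in $Q_\mu$ only if $\mu$ dominates $\la$. By \eqref{QK}, $\pi'(\Pi_P)$ is therefore $P_\la$ plus a sum of $P_\mu$ with $\mu$ strictly dominating $\la$. So $\pi'(\Pk)=\Omega_P$, and the $\pi'(z_k)$ generate $\Omega_P$. They are algebraically independent, because strict partitions and partitions into odd parts are equinumerous.

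(2) The element $E_n$ is $cl(12\cdots n)$ in the notation of row words, and this word is indecomposable. So $\PR'$ is freely generated by the $E_n$ and the $cl(u)$ for the other indecomposable words $u$. From each such $cl(u)$ subtract an element of $\NSym$ of the same degree with the same image under $\pi'$. This substitution is an automorphism of the free ring, and it produces $X$. By (1), the same argument with $\Pk$ in place of $\NSym$ produces $Y$.
\end{proof}

\subsection{Counting standard shifted tableaux}
Let $f^\la$ be the number of standard shifted tableaux of shape $\la$, and let $b_n=\sum_{|\la|=n}f^\la$, with $b_0=1$. Put $c_n=b_n-b_{n-1}$ for $n\geq1$ and $c_n=0$ for $n\leq0$, and let
\[\gamma_n=\sum_{i+j=n}c_ic_j.\]
The first values, which come from the product formula for $f^\la$ (see also \cite[A061343]{OEIS}), are as follows.
{\small\[\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccccc}
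n&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
b_n&1&1&2&3&6&12&27&63&154&398&1055&2970&8503&25651&78483\\
c_n&0&0&1&1&3&6&15&36&91&244&657&1915&5533&17148&52832
\end{array}\]}%
Let $e_n$ be the number of standard shifted tableaux of size $n$ whose last row has length $1$.

\begin{lem}\label{rec}
We have $e_{m-1}\geq b_{m-2}$ for $m\geq4$, and
\begin{align}
2c_m&=(m-1)b_{m-2}-e_{m-1}&&(m\geq2),\label{exact}\\
b_m&\geq6b_{m-1}-10b_{m-2}&&(m\geq15).\label{two}
\end{align}
\end{lem}
\begin{proof}
Take a tableau of size $m-2\geq2$. If its last row has length $1$, append $m-1$ to the first row; otherwise place $m-1$ in a new row. This injection proves the first claim.

Encode a strict partition $\la$ by the set consisting of $0$ and the parts of $\la$. Let $d(\la)$ be the number of maximal runs of consecutive integers in this set. Adding a box means moving the top element of a run one step up, where $0$ is restored if it is moved. So $\la$ has $d(\la)$ addable boxes. It has $d(\la)-1+\chi(\la)$ removable boxes, where $\chi(\la)$ is $1$ if $1$ is a part of $\la$ and $0$ otherwise.

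The Pieri rule gives $p_1^n=\sum_{|\la|=n}f^\la P_\la$. Since $\partial/\partial p_1$ is adjoint to multiplication by $2p_1$ for $[\cdot,\cdot]$, it also gives
\[\frac{\partial P_\la}{\partial p_1}=\sum_\mu2^{\ell(\mu)-\ell(\la)+1}P_\mu,\]
where $\mu$ is obtained from $\la$ by removing a box. The coefficients here add up to $2d(\la)-2+\chi(\la)$. Differentiating $p_1^n$ and adding the coefficients of all the $P_\mu$, we get $nb_{n-1}=2b_{n+1}-2b_n+e_n$. This is \eqref{exact}.

Next we count the ways of adding two boxes to $\la$ in succession. Write $d=d(\la)$. Moving the tops of two different runs gives $d(d-1)$ ways, and moving the largest element twice gives one more. There is a further way if some run has at least two elements (move its top two), or if two successive runs are separated by at least two integers (move the top of the lower run twice). So there are at least $d^2-d+2$ ways unless $\la=(2d-2,\dots,4,2)$, in which case there are at least $d^2-d+1$. For integers $d$ we always have $d^2-d+2\geq6d-10$, and $d^2-d+1\geq6d-10$ unless $d\in\{3,4\}$. Thus there are at least $6d-10$ ways for every $\la$ other than $(4,2)$ and $(6,4,2)$. Multiplying by $f^\la$ and summing over $|\la|=m-2\geq13$ gives \eqref{two}.
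\end{proof}

Since $0\leq e_{m-1}\leq b_{m-1}$, formula \eqref{exact} implies
\begin{equation}\label{both}
b_{m-1}+(m-1)b_{m-2}\ \leq\ 2b_m\ \leq\ 2b_{m-1}+(m-1)b_{m-2}\qquad(m\geq2).
\end{equation}
Let $m\geq15$. Adding $m-1$ times \eqref{two} to $10$ times the lower bound in \eqref{both} gives $(m+19)b_m\geq(6m+4)b_{m-1}$. Together with the table, this shows that
\begin{equation}\label{ratio}
b_m\geq\tfrac{11}{4}b_{m-1}\quad(m\geq15),\qquad b_m\geq2b_{m-1}\quad(m\geq5).
\end{equation}

\begin{lem}\label{conv}
For $n\geq12$ we have $c_n-2c_{n-1}\geq\frac32\gamma_n$.
\end{lem}
\begin{proof}
From the table we compute
\[\begin{array}{c|cccccc}
n&12&13&14&15&16&17\\\hline
\gamma_n&380&1066&3005&8780&25792&78608\\
c_n-2c_{n-1}&601&1703&6082&18536&&
\end{array}\]
This settles the cases $n\leq15$. Put $\beta_n=\frac{2}{33}(3n-31)$. Adding $5$ times \eqref{two} to $3$ times the lower bound in \eqref{both} gives $11b_n\geq33b_{n-1}+(3n-53)b_{n-2}$, that is,
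\[c_n-2c_{n-1}\geq\tfrac32\beta_nb_{n-2}\qquad(n\geq15).\]
So it suffices to prove that $\gamma_n\leq\beta_nb_{n-2}$ for $n\geq16$. This holds for $n=16,17$ by the tables.

For $m\geq7$, Lemma \ref{rec} and \eqref{ratio} give
\begin{align*}
2c_m-2c_{m-1}&=(m-2)c_{m-2}+(b_{m-2}-e_{m-1})+e_{m-2}\\
&\leq(m-2)c_{m-2}+b_{m-2}\leq mc_{m-2}.
\end{align*}
Checking $m\leq6$ directly, we have $c_m\leq\delta_{m,3}+c_{m-1}+\frac m2c_{m-2}$ for all $m$. Multiply by $c_{n-m}$ and sum over $m$. As $\sum_{i+j=n-2}ic_ic_j=\frac{n-2}2\gamma_{n-2}$, we obtain
\[\gamma_n\leq c_{n-3}+\gamma_{n-1}+\tfrac{n+2}4\gamma_{n-2}.\]
Now let $n\geq18$. By \eqref{ratio}, $c_{n-3}\leq b_{n-3}\leq\frac4{11}b_{n-2}$. By \eqref{both} and \eqref{ratio}, $2b_{n-2}\geq(n-\frac14)b_{n-4}$, so $\frac{n+2}4b_{n-4}\leq\frac47b_{n-2}$. Induction then yields
\[\frac{\gamma_n}{b_{n-2}}\leq\frac4{11}(1+\beta_{n-1})+\frac47\beta_{n-2}=\frac{72}{77}\beta_n+\frac{76}{847}\leq\beta_n,\]
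where the last step holds because $\beta_n\geq\frac{46}{33}>\frac{76}{55}$.
\end{proof}

\subsection{The key estimate}
Define $g_n$ and $l_n$ by
\begin{equation}\label{gl}
\sum_{n\geq0}b_nt^n=\frac1{1-\sum_{n\geq1}g_nt^n}=\prod_{n\geq1}(1-t^n)^{-l_n}.
\end{equation}
By Proposition \ref{free}, $g_n=|Y_n|+\ep_n$ is the number of free generators of $\SPR'$ of degree $n$. By the Poincar\'e-Birkhoff-Witt (PBW) theorem, $l_n$ is the dimension in degree $n$ of the free Lie algebra on these generators, over any field.

For a sequence $s=(s_i)_{i\geq1}$, put
\[\sigma_n(s)=\sum_{i<j,\ i+j=n}s_is_j+\binom{s_{n/2}}2,\]
where the last term is omitted for odd $n$. This is the dimension in degree $n$ of the exterior square of a graded space with dimensions $s_i$. For a prime $p$, put
\begin{equation}\label{kappa}
\kappa_n(p)=\sigma_n(l)-\sigma_n(\ep)+\sum_{j\geq1,\ p^j\mid n}\bigl(l_{n/p^j}-\ep_{n/p^j}\bigr).
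\end{equation}

\begin{prop}\label{key}
For all $n\geq1$ and all primes $p$,
\[\kappa_n(p)\leq|Y_n|\leq\rk(\SPR'_n\cap\ker\pi')\leq|X_n|.\]
\end{prop}
\begin{proof}
For $n\leq11$, the first inequality follows from the table below, which is computed from \eqref{gl}. The last sum in \eqref{kappa} is nonzero in this range only for $p=2$ and $n=8,10$, where it is $1$ and $2$ respectively.
\[\begin{array}{c|ccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11\\\hline
l_n&1&0&1&1&3&5&14&32&82&218&\\
\max_p\kappa_n(p)&0&0&0&0&1&2&6&16&40&104&279\\
|Y_n|&0&0&0&0&1&2&7&16&44&122&334
\end{array}\]

Let $n\geq12$, and put $c(t)=\sum c_it^i$. Multiplying \eqref{gl} by $1-t$ gives $1+c(t)=\prod_{i\geq3}(1-t^i)^{-l_i}$. So $0\leq l_i\leq c_i$ for $i\geq3$, and $\sigma_n(l)\leq c_{n-1}+\frac12\gamma_n$. By \eqref{ratio}, the last sum in \eqref{kappa} is at most
\[\sum_{3\leq i\leq n/2}c_i=b_{\lfloor n/2\rfloor}-1\leq b_{n-5}-1\leq c_{n-4}-1.\]
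Therefore
\[\kappa_n(p)\leq c_{n-1}+\tfrac12\gamma_n+c_{n-4}-1.\]
On the other hand, put $r_i=g_3+\dots+g_i$ and $r(t)=\sum_{i\geq3}r_it^i$. Since $g_1=1$ and $g_2=0$, formula \eqref{gl} gives $(1-r(t))(1+c(t))=1$, that is, $r(t)=c(t)-r(t)c(t)$. Hence $0\leq r_i\leq c_i$ and $r_n\geq c_n-\gamma_n$. As $r_3=1$, also $r_{n-1}\leq c_{n-1}-c_{n-4}$. It follows that
\[|Y_n|\geq r_n-r_{n-1}-1\geq c_n-\gamma_n-c_{n-1}+c_{n-4}-1.\]
So $|Y_n|-\kappa_n(p)\geq c_n-2c_{n-1}-\frac32\gamma_n\geq0$ by Lemma \ref{conv}.

The second inequality is clear. In the third, the rank is $0$ for $n\leq3$ and is at most $b_n-1$ in general. So it suffices to show that $\alpha_n:=|X_n|+1\geq b_n$ for $n\geq4$. The rank $a_n$ of $\PR'_n$ is the number of involutions of $[n]$, and $\sum a_nt^n=1/(1-\sum\alpha_nt^n)$. This gives $\alpha_n=3,7,23,71$ for $n=4,5,6,7$, which is enough in these degrees. It also shows that $\alpha_n$ counts the involutions of $[n]$ preserving no interval $[i]$ with $1\leq i<n$. Those that exchange $1$ and $n$ are among them, so $\alpha_n\geq a_{n-2}$. Finally, $b_n\leq a_{n-2}$ for $n\geq8$. Indeed $63\leq76$ and $154\leq232$, and for $n\geq10$ induction and \eqref{both} give $b_n\leq a_{n-3}+(n-3)a_{n-4}=a_{n-2}$.
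\end{proof}

\section{The descent-to-peak transform on the Poirier-Reutenauer algebra}

\subsection{Preliminaries}
For a connected graded bialgebra $H$, a \textit{cocycle} is an element $\omega\in H_+\ot H_+$ with $(\rD\ot\id)\omega=(\id\ot\rD)\omega$. Every $\rD(f)$ is a cocycle.

Let $\fg$ be a positively graded Lie algebra over a field. The ordered monomials in a basis of $\fg$ identify the enveloping algebra $U(\fg)$, as a coalgebra, with the polynomial algebra on primitive generators. We use two standard consequences.

(a) Over $\bF_p$, the $p^j$th powers $(j\geq0)$ of the elements of a basis of $\fg$ form a basis of the primitive elements of $U(\fg)$.

(b) Over $\bQ$, the kernel of $\rD$ is $\fg$, and the space of cocycles is $\rD(U(\fg)_+)\oplus\bigwedge^2\fg$. Here $\bigwedge^2\fg$ is the space of antisymmetric tensors in $\fg\ot\fg$. This is Cartier's computation of the cohomology of a symmetric coalgebra; see \cite[\S XVIII.7]{Ka}.

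Let $\mB^{(n)}$ be the subring of $\SPR'$ generated by $\Pk$ and $Y_1,\dots,Y_{n-1}$. The next lemma bounds the obstructions that we shall meet in degree $n$.

\begin{lem}\label{obs}
Suppose that $\mB=\mB^{(n)}$ has a coproduct making it a graded bialgebra, such that $\pi':\mB\to\Omega_P$ is a bialgebra homomorphism. Let $N=\mB_n\cap\ker\pi'$, and let $\mZ$ be the group of cocycles $\omega$ of degree $n$ with $(\pi'\ot\pi')\omega=0$. Then the abelian group $G=\mZ/\rD(N)$ can be generated by $|Y_n|$ elements.
\end{lem}
\begin{proof}
The least number of generators of the finitely generated abelian group $G$ is $\max_p\dim G\ot\bF_p$. By Proposition \ref{key}, it suffices to show that $\dim G\ot\bF_p\leq\kappa_n(p)$ for every prime $p$.

The group $\mZ$ is the kernel of a map of finitely generated free abelian groups, so it is a direct summand of $(\mB_+\ot\mB_+)_n$. Since $\pi'$ maps $\mB$ onto $\Omega_P$, the space $N\ot\bF_p$ is the kernel of $\pi'$ on $\mB_n\ot\bF_p$. Hence
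\begin{equation}\label{dimG}
\dim G\ot\bF_p=\rk\mZ-\rk N+\nu,
\end{equation}
where $\nu$ is the dimension of the space of primitive elements of $\mB_n\ot\bF_p$ killed by $\pi'$.

Let $\bF$ be $\bQ$ or $\bF_p$. Filter $\mB\ot\bF$ and $\Omega_P\ot\bF$ by the powers of their augmentation ideals. The coproducts and $\pi'$ respect these filtrations, and the algebra generators become primitive in the associated graded Hopf algebras. So Proposition \ref{free} gives
\[\gr(\mB\ot\bF)=U(L),\qquad\gr(\Omega_P\ot\bF)=U(\fa).\]
Here $L$ is the free Lie algebra on the generators of $\mB$, and $\fa$ is the abelian Lie algebra with basis $\{\pi'(z_k)\}$. The map $\gr\pi'$ is induced by a surjection $L\to\fa$. We have $\dim L_i=l_i$ for $i<n$, and $\dim\fa_i=\ep_i$ for all $i$. For a filtered map $\psi$ of finite-dimensional spaces, $\dim\ker\psi\leq\dim\ker\gr\psi$. Thus $\rk\mZ$ and $\nu$ are bounded by the corresponding dimensions for $U(L)\to U(\fa)$.

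Take $\bF=\bQ$. By (b), the cocycles of $U(L)$ map onto those of $U(\fa)$, and the cocycles of degree $n$ of $U(\fg)$ form a space of dimension $\dim U(\fg)_n-\dim\fg_n+\dim(\bigwedge^2\fg)_n$. As $\dim U(L)_n-\dim U(\fa)_n=\rk N$, we get
\[\rk\mZ\leq\rk N-(\dim L_n-\ep_n)+\sigma_n(l)-\sigma_n(\ep).\]
Take $\bF=\bF_p$. By (a), the primitive elements of $U(L)$ map onto those of $U(\fa)$, and so
\[\nu\leq(\dim L_n-\ep_n)+\sum_{j\geq1,\ p^j\mid n}\bigl(l_{n/p^j}-\ep_{n/p^j}\bigr).\]
The number $\dim L_n$ does not depend on the field. Substituting both bounds in \eqref{dimG} gives $\dim G\ot\bF_p\leq\kappa_n(p)$.
\end{proof}

\subsection{$\SPR'$ as a Hopf algebra}
We can now prove the main theorem.

\begin{theorem}\label{main}
There are a coproduct on the ring $\SPR'$, making it a graded Hopf algebra over $\bZ$, and a map $\Xi:\PR'\to\SPR'$, such that \eqref{dia} is a commutative diagram of Hopf algebras. Moreover,
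\[2^n\,\SPR'_n\subseteq\Xi(\PR'_n)\qquad(n\geq0),\]
so $\Xi$ is an epimorphism over any commutative ring containing $\frac12$.

Dually, there are a product on the coalgebra $\SPR$ and an injective map $j:\SPR\to\PR$ such that
\[\xymatrix@C=3em{
\Omega_Q\ar[r]\ar[d]&\SPR\ar[r]\ar[d]^-{j}&\Pk^*\ar[d]\\
\Lambda\ar[r]&\PR\ar[r]&\QSym}\]
is a commutative diagram of Hopf algebras. Its rows are dual to those of \eqref{dia}, and its outer vertical arrows are the inclusions.
\end{theorem}
\begin{proof}
Let $\mA^{(n)}$ be the subring of $\PR'$ generated by $\NSym$ and $X_1,\dots,X_{n-1}$. It contains every element of degree less than $n$. Hence the coproducts of its generators lie in $\mA^{(n)}\ot\mA^{(n)}$, and it is a Hopf subalgebra. We construct, by induction on $n$ and each time extending the previous stage:

(1) a graded bialgebra structure on $\mB^{(n)}$, extending that of $\Pk$, for which $\pi'$ is a bialgebra homomorphism;

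(2) a bialgebra homomorphism $\Xi:\mA^{(n)}\to\mB^{(n)}$, extending $\Theta$, such that $\pi'\Xi=\theta\pi'$ and the image of $\Xi$ contains $Y_1,\dots,Y_{n-1}$.

For $n=1$ we take $\Theta:\NSym\to\Pk$. Suppose that stage $n$ has been constructed, and use the notation of Lemma \ref{obs}. For $\xi$ in the span $\bZ X_n$ we have $\rD(\xi)\in\mA^{(n)}\ot\mA^{(n)}$, so we may put
\[\omega(\xi)=(\Xi\ot\Xi)\rD(\xi).\]
This is a cocycle, because $\rD(\xi)$ is one and $\Xi$ is a coalgebra homomorphism. Also $(\pi'\ot\pi')\omega(\xi)=(\theta\ot\theta)\rD(\pi'\xi)=0$. So $\omega$ induces a homomorphism $\bZ X_n\to G$.

Write $Y_n=\{\eta_1,\dots,\eta_y\}$ and $x=|X_n|$. Then $x\geq y$ by Proposition \ref{key}. By Lemma \ref{obs}, $G$ can be generated by $y$ elements, and hence so can its subgroup, the image of $\bZ X_n$. The Smith normal form now provides a basis $\xi_1,\dots,\xi_x$ of $\bZ X_n$ such that $\xi_i$ maps to $0$ in $G$ for $i>y$. For these $i$, choose $\zeta_i\in N$ with $\rD(\zeta_i)=\omega(\xi_i)$.

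The ring $\mA^{(n+1)}$ is obtained from $\mA^{(n)}$ by freely adjoining the $\xi_i$, and $\mB^{(n+1)}$ is obtained from $\mB^{(n)}$ by freely adjoining the $\eta_i$. We can therefore extend $\Delta$ and $\Xi$ to ring homomorphisms by setting
\[\Delta(\eta_i)=\eta_i\ot1+1\ot\eta_i+\omega(\xi_i),\qquad
\Xi(\xi_i)=\begin{cases}\eta_i,&i\leq y,\\ \zeta_i,&i>y.\end{cases}\]
All the required identities are equalities of ring homomorphisms, so it is enough to check them on the new generators. The counit axiom is clear, and coassociativity on $\eta_i$ is the cocycle condition for $\omega(\xi_i)$. The map $\pi'$ respects $\Delta(\eta_i)$, since $\pi'(\eta_i)=0$ and $(\pi'\ot\pi')\omega(\xi_i)=0$. For every $i$ we have $\rD\Xi(\xi_i)=\omega(\xi_i)=(\Xi\ot\Xi)\rD(\xi_i)$ and $\pi'\Xi(\xi_i)=0=\theta\pi'(\xi_i)$. This completes the induction. Taking the union over $n$, we obtain the Hopf structure and the map $\Xi$.

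It remains to examine the image. Given a peak set $P$ in degree $n$, choose $D\subseteq[n-1]$ so that, for $2\leq i\leq n-1$, exactly one of $i-1$ and $i$ lies in $D$ if and only if $i\in P$. Then \eqref{theta} reads $\Theta(R_D)=\sum_{P'\subseteq P}2^{|P'|+1}\Pi_{P'}$. By induction on $|P|$, the image of $\Theta$ contains $2^{|P|+1}\Pi_P$. So the image of $\Xi$ contains $Y$ and all the $2^{k+1}z_k$. It therefore contains $2^n$ times every monomial of degree $n$ in the generators of $\SPR'$.

The second diagram is the graded dual of \eqref{dia}, with $j=\Xi^*$. This map is injective because $\Xi$ has finite cokernel in each degree.
\end{proof}

\subsection{The image and the positivity of a lift}
If $\pi'\Xi=\theta\pi'$, then the image of $\Xi$ is contained in the subring
\[\SPR'_Q=\{f\in\SPR'\,:\,\pi'(f)\in\Omega_Q\},\]
which does not contain $scl(1)$. So $\Xi$ is never onto over $\bZ$. For multiplicative maps this is the only constraint.

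\begin{theorem}\label{image}
There is a ring homomorphism $\Xi:\PR'\to\SPR'$ making \eqref{dia} commute whose image is exactly $\SPR'_Q$.
\end{theorem}
\begin{proof}
Let $\Xi=\Theta$ on $\NSym$. By Proposition \ref{key}, we can map $X_n$ onto a generating set of the group $\SPR'_n\cap\ker\pi'$. By Proposition \ref{free}, this defines a ring homomorphism, and $\pi'\Xi=\theta\pi'$ holds on the generators. The image contains $\SPR'\cap\ker\pi'$, and $\pi'$ maps it onto $\theta(\Lambda)=\Omega_Q$. Hence the image is $\SPR'_Q$.
\end{proof}

\begin{rem}
No single map can have the properties in both Theorem \ref{main} and Theorem \ref{image}. The element $f=\Pi_{\{2\}}-\Pi_{\{3\}}=scl(124/3)-scl(123/4)$ of $\Pk_4$ is killed by $\pi'$. It is primitive, since $\pi'$ is injective on $\Pk$ in degrees at most $3$. Thus $z_0f\in\SPR'_Q$ and $\rD(z_0f)=z_0\ot f+f\ot z_0$. As $\Xi(\PR'_1)=2\bZ z_0$, this is not in the image of $\Xi\ot\Xi$. So $z_0f$ is not in the image of a Hopf algebra homomorphism $\Xi$ as in Theorem \ref{main}.
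\end{rem}

The linear map proposed in \cite{JL} sends each $cl(U)$ to a nonnegative combination of the $scl(T)$. We now show that this property is incompatible with multiplicativity, even if real coefficients are allowed and only the right square of \eqref{dia} is imposed.

\begin{theorem}\label{neg}
Let $\Xi:\PR'\ot\bR\to\SPR'\ot\bR$ be a graded algebra homomorphism with $\pi'\Xi=\theta\pi'$, and write $\Xi(cl(U))=\sum_T[U:T]\,scl(T)$. Then $[U:T]<0$ for some $U$ and $T$ of size at most $6$.
\end{theorem}
\begin{proof}
Suppose that all these coefficients are nonnegative. Comparing the coefficients of $P_\la$ in $\pi'\Xi(cl(U))=\theta(s_{\sh(U)})$ gives
\begin{equation}\label{shape}
\sum_{\sh(T)=\la}[U:T]=2^{\ell(\la)}\langle s_{\sh(U)},P_\la\rangle.
\end{equation}
Since $\theta(h_k)=2P_{(k)}$, nonnegativity forces $\Xi(H_k)=2\,scl(12\cdots k)=\Theta(H_k)$ for $k\leq6$. So $\Xi=\Theta$ on $\NSym$ in degrees at most $6$. In particular $\Xi(E_2)=2\,scl(12)$.

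Consider the shifted tableaux
\[T_1=123/45/6,\qquad T_2=124/35/6,\]
with peak sets $\{3,5\}$ and $\{2,4\}$. Put $D_1=\{2,5\}$ and $D_2=\{1,4\}$. By \eqref{theta}, $scl(T_i)$ has coefficient $8$ in $\Xi(R_{D_i})$, that is,
\[\sum_{\Des(U)=D_i}[U:T_i]=8\qquad(i=1,2).\]
Now $P_{(3,2,1)}=s_{(3,2,1)}$. By \eqref{shape} and nonnegativity, $[U:T_i]=0$ unless $U$ has shape $(3,2,1)$. There is exactly one standard Young tableau $U_i$ of this shape with descent set $D_i$, namely
\[U_1=125/34/6,\qquad U_2=134/26/5.\]
Hence $[U_1:T_1]=[U_2:T_2]=8$.

Let $V=12/34$. We have $U_1|_{[1,4]}=V$ and $5\in\Des(U_1)$, so $cl(U_1)$ occurs in $cl(V)E_2$. The coefficient of $scl(T_1)$ in $\Xi(cl(V)E_2)$ is therefore at least $8$. By \eqref{mul}, its coefficient in $\Xi(cl(V))\,\Xi(E_2)$ is $2[V:123/4]$. Thus $[V:123/4]\geq4$.

Likewise, $1\in\Des(U_2)$, and $U_2|_{[3,6]}$ has reading word $3412$ and rectifies to $V$. So $cl(U_2)$ occurs in $E_2\,cl(V)$. The skew shifted tableau $T_2|_{[3,6]}$ has reading word $4132$ and rectifies to $124/3$. Comparing the coefficients of $scl(T_2)$ as before, we get $[V:124/3]\geq4$.

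But $P_{(3,1)}=s_{(3,1)}+s_{(2,2)}+s_{(2,1,1)}$, so \eqref{shape} gives
\[[V:123/4]+[V:124/3]=4.\]
This is a contradiction.
\end{proof}

We end with two questions that our method leaves open.

(i) Is there a closed formula for some pair $(\Delta,\Xi)$ as in Theorem \ref{main}? By Theorem \ref{neg}, a formula for $\Xi$ in the tableau bases must involve signs.

(ii) Let $\Delta'$ be the coproduct of $\PR'$, so that $\Delta'(\SPR')\subseteq\SPR'\ot\PR'$. Over $\bQ$, can the coproduct of $\SPR'$ be taken to be $(\id\ot\rho)\Delta'$, for a Hopf algebra homomorphism $\rho:\PR'\to\SPR'$ that is the identity on $\SPR'$?

\end{document}
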